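\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\V}{\mathbf V}
\newcommand{\Qlb}{\overline{\mathbf Q}_\ell}
\newcommand{\Xbar}{\overline X}
\newcommand{\LL}{\mathcal L}
\newcommand{\IH}{\mathit{I\!H}}
\newcommand{\Sat}{\mathit{Sat}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
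\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Compactifications of $A_g$ and the congruence relation]
{The low degree cohomology of compactifications of $A_g$ via the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning, Petersen, and Ta\"ibi found a finite list of Galois representations which
accounts, up to Tate twist, for the cohomology in degree at most $23$ of every
nonsingular toroidal compactification of $A_g$ or of a fiber power of the universal
abelian variety. We give a short proof of their theorem which does not compute any
cohomology group. The Eichler--Shimura relation restricts the Frobenius eigenvalues up
to sign. This suffices, because Minkowski's theorem forces the relevant monodromy
groups to be connected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Predictions from automorphic forms}
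The Langlands program predicts that the $\ell$-adic cohomology of a smooth proper
Deligne--Mumford stack over $\Z$ comes from cuspidal automorphic representations $\pi$
of the groups $\PGL_{n,\Q}$ which have \emph{level one}, meaning that they are
unramified at all primes, and which are \emph{algebraic}. The second condition asks
that the $n$ eigenvalues of the infinitesimal character, called the \emph{weights} of
$\pi$, lie all in $\Z$ or all in $\frac12+\Z$. The \emph{motivic weight} $w(\pi)$ is
twice the largest weight, and cohomology in degree $k$ should only involve $\pi$ with
$w(\pi)\leq k$.

There are very few such $\pi$ of small motivic weight. Write $\Delta_w$ for a
representation of $\PGL_2$ with weights $\pm w/2$, and $\Delta_{w,v}$ for one of
$\PGL_4$ with weights $\pm w/2,\pm v/2$. Let $\LL$ consist of the following sixteen
self-dual level one cuspidal representations:
\begin{gather*}
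1,\quad \Sym^2\Delta_{11},\quad
\Delta_{11},\ \Delta_{15},\ \Delta_{17},\ \Delta_{19},\ \Delta_{21},\
\Delta_{23}^{(1)},\ \Delta_{23}^{(2)},\\
\Delta_{19,7},\ \Delta_{21,5},\ \Delta_{21,9},\ \Delta_{21,13},\
\Delta_{23,7},\ \Delta_{23,9},\ \Delta_{23,13}.
\end{gather*}

\begin{thm}[{\cite[Theorem F]{CL}, \cite[Theorem 3]{CT}}]\label{thm:CL}
Let $\pi$ be a level one algebraic cuspidal representation of $\PGL_{n,\Q}$. Suppose
that $w(\pi)\leq22$, or that $w(\pi)=23$, $n\leq4$, and the weights of $\pi$ are
distinct. Then $\pi\in\LL$.
\end{thm}

Fix a prime $\ell$ and an isomorphism $\C\simeq\Qlb$. We say that a $\Qlb$-representation
of $G_\Q=\mathrm{Gal}(\overline\Q/\Q)$ has \emph{conductor one} if it is unramified
away from $\ell$ and crystalline at $\ell$. Let $c_p(\pi)$ be the multiset of
eigenvalues of the Satake parameter of $\pi$ at $p$. Each $\Delta\in\LL$ has a
semisimple Galois representation $\rho_\Delta$ of conductor one, pure of weight
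$w(\Delta)$, on which the geometric Frobenius $\Frob_p$ has eigenvalues
$p^{w(\Delta)/2}c_p(\Delta)$. Its Hodge--Tate weights are the weights of $\Delta$
shifted by $w(\Delta)/2$. These representations are due to Deligne and to Weissauer
\cite{Wei}; see also \cite[\S8.2]{CL}.

For moduli spaces of stable curves, the known cases of the prediction are surveyed in
\cite{Pay}. On the side of abelian varieties, Theorem \ref{thm:CL} has been applied to
local systems on $A_3$ in \cite{BF} and to the cohomology of $A_4$ and $A_5$ in
\cite{JP}.

\subsection{The theorem of Canning, Petersen, and Ta\"ibi}
Let $A_g$ be the moduli stack of principally polarized abelian $g$-folds, and let
$X_{g,s}$ be the $s$-th fiber power of its universal family, so that $X_{g,0}=A_g$.
These stacks have nonsingular toroidal compactifications over $\Z$ \cite{FC}.
Cohomology will always mean geometric \'etale cohomology, with coefficients in $\Qlb$
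unless others are indicated. Our purpose is to reprove the main theorem of \cite{CPT}.

\begin{thm}[{\cite[Theorem 1.7]{CPT}}]\label{thm:main}
Let $g,s\geq0$, let $\Xbar_{g,s}$ be any nonsingular toroidal compactification of
$X_{g,s}$, and let $k\leq23$. Every irreducible constituent of the Galois
representation $H^k(\Xbar_{g,s})$ is a constituent of $\rho_\Delta(-m)$ for some
$\Delta\in\LL$ and $m\geq0$.
\end{thm}

\begin{rem}
The representation $\Delta_{23,13}$ appears in \cite[Table 2]{CPT}, but is missing from
the sentence of \cite[Theorem 1.4]{CPT} which names the members of the list. It has to
be included, since its Galois representation occurs in the degree $3$ inner cohomology
of $A_2$ with coefficients in $\V_{16,4}$, and hence in $H^{23}(\Xbar_{2,16})$.
\end{rem}

The corresponding statements for singular compactifications follow. Here $A_g^\Sat$ is
the Satake compactification and $\V_\lambda$ is the symplectic local system of highest
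weight $\lambda$.

\begin{cor}\label{cor:singular}
The conclusion of Theorem \ref{thm:main} holds for $\gr^W_kH^k$ of an arbitrary
toroidal compactification of $X_{g,s}$ when $k\leq23$, and for
$\IH^i(A_g^\Sat,\V_\lambda)$ when $i+|\lambda|\leq23$.
\end{cor}

\subsection{Comparison of the two proofs}
The proof in \cite{CPT} first computes $\IH^i(A_g^\Sat,\V_\lambda)$ for
$i+|\lambda|\leq23$. It starts from Ta\"ibi's description of the Galois action on
intersection cohomology \cite{Tai25}, which rests on the trace formula for Siegel
varieties and on the construction of $\GSpin$-valued Galois representations. The
relevant Arthur parameters are then enumerated from machine-computed tables
\cite{Tai17,CT}. For each one, a sign calculation selects the half-spin representations
that contribute.

We use neither intersection cohomology nor any result of \cite{Tai25}. An induction on
$g$ reduces Theorem \ref{thm:main} to the inner cohomology of $A_g$. There the
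congruence relation of Faltings and Chai shows that each Frobenius eigenvalue is, up to
sign, an eigenvalue on some $\rho_\Delta(-m)$. A representation of conductor one has
connected monodromy group, so we can discard the sign and compare highest weights. The
parameters can be treated one summand at a time, with no need to decide which of them
occur. In place of the tables we use the spin lift of Chenevier and Gan \cite{CG} and
one numerical inequality, which can be checked by hand. The price is that we obtain no
multiplicities, and so do not recover the tables of \cite{CPT} or the finer results
deduced from them.

Several of the ideas have precedents. Taylor \cite{Tay} studied Siegel threefolds by
combining the congruence relation with the Zariski closure of the Galois image, and
related arguments appear in \cite{BLR,Nek}. The use of Minkowski's theorem to prove
connectedness is a familiar device in level one. Lemma \ref{lem:weight} is a version of
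\cite[Lemmas 2.1 and 2.2]{CPT}, and Section \ref{sec:strata} adapts the stratification
argument of \cite[\S4]{CPT}; we prove both from scratch. Lemma \ref{lem:mestre} follows
Mestre's method \cite{Mes}. That explicit formulas should replace part of the tables
was anticipated in the proof of \cite[Proposition 2.3]{CPT}.

\subsection{Plan of the paper}
Section \ref{sec:orth} bounds the dimension of an orthogonal cuspidal representation
with small weights. In Section \ref{sec:inner} we find the possible constituents of the
inner cohomology of $A_g$. Section \ref{sec:strata} deduces Theorem \ref{thm:main} and
Corollary \ref{cor:singular}.

\subsection*{Disclaimer}
Like the original proof, ours depends on Arthur's classification \cite{Art}, on Theorem
\ref{thm:CL} (whose proof is computer assisted), on the Ramanujan conjecture for regular
self-dual representations, and on the lifts in dimensions $3$, $4$, and $5$. All the
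automorphic inputs other than Theorem \ref{thm:CL} and standard facts on $L$-functions
are collected in Theorems \ref{thm:lifts} and \ref{thm:inputs}. The weighted fundamental
lemma, which was the last missing ingredient of \cite{Art}, is the subject of the recent
preprint \cite{HD}.

\section{Orthogonal representations of small weight}\label{sec:orth}

In this section $\pi$ is a self-dual level one cuspidal representation of
$\PGL_{n,\Q}$, with $n\geq2$, whose weights are distinct integers. Let
$a_1>\dots>a_r$ be the positive weights, so that $r=\lfloor n/2\rfloor$.

We recall some standard facts; see \cite[Chapter 3]{CR}. The parameter of $\pi_\infty$
is a sum of $r$ two-dimensional representations of determinant $\mathrm{sgn}$, together
with a character $\mathrm{sgn}^\delta$, $\delta\in\{0,1\}$, if $n$ is odd. Its
determinant is trivial, so $r$ is even if $n$ is even, and $\delta\equiv r\bmod2$ if $n$
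is odd. The completed $L$-function of $\pi$ is entire and has conductor one. Its gamma
factor is $\prod_j\Gamma_\R(s+a_j)\Gamma_\R(s+a_j+1)$, times $\Gamma_\R(s+\delta)$ if
$n$ is odd. For $n\in\{7,8,9\}$ its root number is $(-1)^{a_1+\dots+a_r}$. Since $\pi$
is of orthogonal type, the root number is $1$ by \cite[Theorem 1.5.3]{Art}. Thus
\begin{equation}\label{eq:parity}
n\notin\{2,6\},\qquad\text{and $a_1+\dots+a_r$ is even if $n\in\{7,8,9\}$.}
\end{equation}

\subsection{Lifts in small dimension}
All representations in the next statement are cuspidal of level one.

\begin{thm}[Chenevier--Renard, Chenevier--Gan]\label{thm:lifts}
\leavevmode
\begin{enumerate}
\item If $n=3$, there is a representation $\Delta$ of $\PGL_2$ with weights
$\pm a_1/2$ such that $c_p(\pi)=\{1,y^{\pm2}\}$, where $c_p(\Delta)=\{y^{\pm1}\}$.
\item If $n=4$, there are representations $\Delta,\Delta'$ of $\PGL_2$ with respective
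weights $\pm(a_1+a_2)/2$ and $\pm(a_1-a_2)/2$ such that
$c_p(\pi)=\{y^{\pm1}z^{\pm1}\}$, where $c_p(\Delta)=\{y^{\pm1}\}$ and
$c_p(\Delta')=\{z^{\pm1}\}$.
\item If $n=5$, there is a representation $\Delta$ of $\PGL_4$ with weights
$(\pm a_1\pm a_2)/2$ such that $c_p(\pi)=\{1,y^{\pm1}z^{\pm1}\}$, where
$c_p(\Delta)=\{y^{\pm1},z^{\pm1}\}$.
\item If $n=7$, there are representations of groups $\PGL_{n'}$ whose weights, taken
together, are the eight numbers $(\pm a_1\pm a_2\pm a_3)/2$.
\end{enumerate}
\end{thm}

The first three parts come from the exceptional isogenies; see \cite[Chapter 4]{CR}. In
the last, $\pi$ is the standard parameter of a Siegel cusp form of genus three
\cite[Chapter 9]{CR}, and one takes the cuspidal summands of its spin lift to $\GL_8$
\cite[Theorems 3.8 and 3.10, Proposition 7.11]{CG}.

\subsection{The explicit formula}

\begin{lem}\label{lem:mestre}
There is an increasing concave function $A\colon[1,\infty)\to\R$ with
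\[ A(3)<-0.29,\qquad A(4)<-0.14,\qquad A(12)<0.71, \]
such that $A(a_1)+\dots+A(a_r)\geq0$ for every $\pi$ as above.
\end{lem}

\begin{proof}
Let $P(u)=(1-u)^3(1+3u+u^2)=1-5u^2+5u^3-u^5$. Define $f(x)=P(|x|/\log2)$ for
$|x|\leq\log2$, and $f(x)=0$ otherwise. Up to positive rescalings, $f$ is the
convolution square of $\max(1-x^2,0)$. Thus $0\leq f\leq1$, and the Fourier transform
$\widehat f$ is nonnegative. Following Poitou \cite{Poi}, put
\[ F(x)=\frac{f(x)}{\cosh(x/2)},\qquad \Phi(s)=\int_\R F(x)e^{(s-1/2)x}\,dx. \]
On the lines $\operatorname{Re}s=0$ and $\operatorname{Re}s=1$ the real part of $\Phi$
is $\widehat f$. By the maximum principle it is nonnegative on the strip between them.

We apply Weil's explicit formula \cite[\S I]{Mes} with the test function $F$. There are
no poles, and the primes do not contribute because $F(x)=0$ for $|x|\geq\log2$. The sum
of $\Phi$ over the zeros of the completed $L$-function, which is nonnegative, therefore
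equals the sum over the factors $\Gamma_\R(s+b)$ of
\[ J(b)=-\log\pi+\int_0^\infty\Bigl(\frac{e^{-2x}}x
   -F(x)\frac{e^{(1/2-b)x}}{\sinh x}\Bigr)dx. \]
(In $\log\pi$, of course, $\pi=3.14\dots$.) Set
\[ A(a)=\frac{J(a)+J(a+1)}2
   =-\log\pi+\int_0^\infty\Bigl(\frac{e^{-2x}}x-f(x)\frac{e^{-ax}}{\sinh x}\Bigr)dx. \]
Since $f\geq0$, both $J$ and $A$ are increasing and concave. Gauss's integral for
$\Gamma'/\Gamma$ gives
\[ A(a)=\frac{\Gamma'}{\Gamma}\Bigl(\frac{a+1}2\Bigr)-\log\pi
   +\int_0^\infty(1-f(x))\frac{e^{-ax}}{\sinh x}\,dx. \]
Put $c=a\log2$. As $\sinh x\geq x$, the last integral is at most
\[ \int_0^1(5u-5u^2+u^4)e^{-cu}du+\int_1^\infty e^{-cu}du
   =\frac5{c^2}-\frac{10}{c^3}+\frac{24}{c^5}
   +2^{-a}\Bigl(\frac1{c^2}-\frac2{c^3}-\frac{24}{c^4}-\frac{24}{c^5}\Bigr). \]
For $a=3,4,12$ this expression is less than $0.425$, $0.296$, $0.056$ respectively,
while $\frac{\Gamma'}\Gamma(\frac{a+1}2)-\log\pi$ is less than $-0.721$, $-0.441$,
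$0.649$. This proves the three bounds. Finally,
$J(\delta)\leq J(1)\leq A(1)\leq A(3)<0$. Omitting the factor $\Gamma_\R(s+\delta)$, if
it is present, thus leaves $2\sum_jA(a_j)\geq0$.
\end{proof}

\begin{prop}\label{prop:orth}
If $a_1+\dots+a_r\leq23$, then $n\in\{3,4,5\}$.
\end{prop}

\begin{proof}
By \eqref{eq:parity} we have to exclude $n\geq7$. Note that the only positive integer
which is a weight of a member of $\LL$ is $11$.

Suppose that $n=7$. By \eqref{eq:parity}, the eight numbers in Theorem
\ref{thm:lifts}(4) are integers of absolute value at most $11$. By Theorem
\ref{thm:CL} they are weights of members of $\LL$. This is impossible, because
$(a_1+a_2+a_3)/2$ and $(a_1+a_2-a_3)/2$ are distinct and positive.

Suppose that $n\geq8$. Then $a_1\geq12$ by Theorem \ref{thm:CL}. We have
$a_1+\dots+a_4\leq22$, by \eqref{eq:parity} if $r=4$ and trivially if $r>4$. For
$j\geq5$ we have $4a_j\leq a_2+\dots+a_r\leq11$, so $A(a_j)<0$. Let
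$\eta=A(4)-A(3)\geq0$. Concavity gives $A(a_1)\leq A(12)+(a_1-12)\eta$, and
$A(a)\leq A(3)+(a-3)\eta$ for every positive integer $a$. Hence
\[ \sum_{j=1}^rA(a_j)\leq A(12)+3A(3)+(a_1+\dots+a_4-21)\eta
   \leq A(12)+A(4)+2A(3)<0, \]
which contradicts Lemma \ref{lem:mestre}.
\end{proof}

\section{Inner cohomology of \texorpdfstring{$A_g$}{Ag} via the congruence relation}
\label{sec:inner}

The \emph{inner cohomology} $H^i_!$ is the image of $H^i_c\to H^i$. Let $\V$ be the
local system on $A_g$ formed by the $H^1$ of the universal abelian variety. For a
dominant weight $\lambda=(\lambda_1\geq\dots\geq\lambda_g\geq0)$, let $\V_\lambda$ be
the irreducible summand of $\V^{\otimes|\lambda|}$ of highest weight $\lambda$, where
$|\lambda|=\sum\lambda_j$. We will prove the following.

\begin{thm}\label{thm:inner}
If $i+|\lambda|\leq23$, then every irreducible constituent of $H^i_!(A_g,\V_\lambda)$
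is a constituent of $\rho_\Delta(-m)$ for some $\Delta\in\LL$ and $m\geq0$.
\end{thm}

Let $\varphi\colon X_{g,s}\to A_g$ be the projection. The sheaf
$R^q\varphi_*\Qlb=\bigwedge^q(\V^{\oplus s})$ is a sum of sheaves $\V_\lambda(-m)$ with
$m\geq0$ and $|\lambda|+2m=q$, and it contains $\V_\lambda$ when $s=q=|\lambda|$.
Multiplication by $2$ acts on it by $2^q$. This splits the Leray spectral sequences with
and without compact supports in a compatible way, so
\begin{equation}\label{eq:leray}
H^k_!(X_{g,s})\cong\bigoplus_qH^{k-q}_!(A_g,R^q\varphi_*\Qlb).
\end{equation}
In particular $H^i_!(A_g,\V_\lambda)$ is a subquotient of
$H^{i+|\lambda|}(\Xbar_{g,|\lambda|})$. It is therefore pure of weight $i+|\lambda|$ and
of conductor one. To see this without using stacks, add a level $N$ structure. This
gives a smooth projective compactification over $\Z[1/N]$ \cite[\S VI.1]{FC}, and every
prime is prime to one of $N=3,4$.

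\subsection{Frobenius eigenvalues}
Put $\tau=(\lambda_1+g,\dots,\lambda_g+1)$. The spherical Hecke algebras of $\GSp_{2g}$
at the primes $p\neq\ell$ act on $H^i_!(A_g,\V_\lambda)$, commuting with one another and
with $G_\Q$. Any irreducible Galois constituent thus occurs in a simultaneous
generalized eigenspace $H$. Let $x_0,\dots,x_g$ be the Satake parameters of $H$ at $p$,
in the classical normalization $x_0^2x_1\cdots x_g=p^{|\tau|}$. For example, $H^0(A_g)$
has $x_0=1$ and $x_j=p^j$.

A \emph{block} is a pair $(\pi,d)$, with $\pi$ a self-dual level one cuspidal
representation of some $\PGL_{n,\Q}$ and $d\geq1$. Writing
$E_d=\{\frac{d-1}2,\frac{d-3}2,\dots,\frac{1-d}2\}$, we attach to it the multisets
\[ C_\infty(\pi,d)=\{a+e: a\text{ a weight of }\pi,\ e\in E_d\},\qquad
   C_p(\pi,d)=\{yp^e:y\in c_p(\pi),\ e\in E_d\}. \]
We call the block \emph{regular} if $C_\infty(\pi,d)$ consists of distinct integers. In
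that case $\pi$ is algebraic, with distinct weights.

\begin{thm}\label{thm:inputs}
\leavevmode
\begin{enumerate}
\item \textup{(Congruence relation.)} For almost all $p$, each eigenvalue of $\Frob_p$
on $H$ equals $x_0\prod_{j\in S}x_j$ for some $S\subset\{1,\dots,g\}$.
\item \textup{(Arthur parameter.)} There are finitely many blocks $(\pi_\nu,d_\nu)$ such
that, as multisets,
\[ \bigsqcup_\nu C_\infty(\pi_\nu,d_\nu)=\{0,\pm\tau_1,\dots,\pm\tau_g\},\qquad
   \bigsqcup_\nu C_p(\pi_\nu,d_\nu)=\{1,x_1^{\pm1},\dots,x_g^{\pm1}\}
   \quad(p\neq\ell). \]
\item \textup{(Ramanujan.)} If $(\pi,d)$ is regular, the elements of $c_p(\pi)$ have
absolute value $1$.
\end{enumerate}
\end{thm}

Part (1) is due to Faltings and Chai \cite[\S VII.4]{FC}; see also \cite{Lee}. It holds
at neat level and passes to level one by taking invariants. For (2), inner classes are
represented by square-integrable harmonic forms, so their Hecke eigenvalues occur in the
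level one discrete spectrum of $\Sp_{2g}$ with infinitesimal character $\tau$
\cite{Bor,BG}. One then applies \cite[Theorem 1.5.2]{Art}; see \cite[Chapter 8]{CL} for
this formulation. Part (3) is proved in \cite{Clo,Car}.

Let $(\pi,d)$ be a regular block of dimension $nd$, and let $t$ be the sum of the
positive elements of $C_\infty(\pi,d)$. The multiset $C_p(\pi,d)$ is stable under
inversion and has product $1$. It therefore splits uniquely into pairs $\{x,x^{-1}\}$,
with a single $1$ left over if $nd$ is odd. A \emph{spin number} of the block at $p$ is
a number $\beta$ such that
\[ \beta^2=p^t\prod x, \]
where the product contains one element from each pair.

The blocks in Theorem \ref{thm:inputs}(2) are regular. Exactly one of them has odd
dimension, since $0$ occurs once among the $C_\infty(\pi_\nu,d_\nu)$. By Theorem
\ref{thm:inputs}(1), an eigenvalue $\alpha$ of $\Frob_p$ on $H$ satisfies
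$\alpha^2=p^{|\tau|}x_1^{\pm1}\cdots x_g^{\pm1}$ for some choice of signs. Grouping the
factors by blocks gives
\begin{equation}\label{eq:factor}
\alpha=\prod_\nu\beta_\nu,\qquad\text{with $\beta_\nu$ a spin number of
$(\pi_\nu,d_\nu)$.}
\end{equation}

\subsection{Blocks of small weight}
For a regular block, let $a_1>\dots>a_r$ be the positive weights of $\pi$, and define
\[ \kappa(\pi,d)=\sum_{j=1}^r\bigl(da_j-\lfloor d^2/4\rfloor\bigr). \]

\begin{lem}\label{lem:weight}
Every spin number of a regular block satisfies $|\beta|^2\geq p^{\kappa(\pi,d)}$.
Moreover $a_j\geq(d+1)/2$, and the $j$-th term of $\kappa(\pi,d)$ is at least $a_j$. It
is at least $2a_j-1$ if $d\geq2$, and at least $3a_j-2$ if $d\geq3$.
\end{lem}

\begin{proof}
The intervals of integers $a_j+E_d$ and $-a_j+E_d$ are disjoint, so neither contains
$0$. Hence $a_j\geq(d+1)/2$. Passing from $d-1$ to $d$ increases
$da_j-\lfloor d^2/4\rfloor$ by $a_j-\lfloor d/2\rfloor$, which is positive in this
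range. The stated lower bounds are the values at $d=1,2,3$.

Let $D=\sum_{e\in E_d}|e|=\lfloor d^2/4\rfloor$. The weight $0$ has multiplicity $n-2r$,
so $t=d\sum_ja_j+(n-2r)D/2$. By Theorem \ref{thm:inputs}(3), the product of one element
from each pair has absolute value at least $p^{-nD/2}$. It remains to note that
$t-nD/2=\kappa(\pi,d)$.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $(\pi,d)$ be a regular block with $\kappa(\pi,d)\leq23$, and let $p\neq\ell$. Every
spin number of $(\pi,d)$ has the form $\pm p^m\gamma^u$, where $m,u\geq0$ are integers
and $\gamma$ is an eigenvalue of $\Frob_p$ on $\rho_\Delta$ for some $\Delta\in\LL$ of
dimension $2$ or $4$.
\end{prop}

\begin{proof}
If $\pi=1$, then $d$ is odd and $\beta^2=\prod_{e=1}^{(d-1)/2}p^{e\pm e}$, so
$\beta=\pm p^m$. Assume from now on that $n\geq2$. We use Lemma \ref{lem:weight} in
three cases.

\emph{Suppose that $d\geq3$ is odd.} The weights are integers and $3a_1-2\leq23$, so
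$1\leq a_1\leq8$. This contradicts Theorem \ref{thm:CL}.

\emph{Suppose that $d$ is even.} The weights lie in $\frac12+\Z$, and
$\sum_j(2a_j-1)\leq23$ with every term at least $2$. If $r\geq2$, then $w(\pi)\leq22$
and $\pi$ is one of the $\Delta_{w,v}$. But each of these has $(w-1)+(v-1)\geq24$. So
$r=1$, and $\pi\in\LL$ has dimension $2$. Write $w=w(\pi)$ and $c_p(\pi)=\{y^{\pm1}\}$.
Then $t=dw/2$, and the pairs are $\{yp^{-e},y^{-1}p^e\}$ for $e\in E_d$. Let $I$ be the
set of $e$ for which $y^{-1}p^e$ is chosen. After possibly exchanging $y$ and $y^{-1}$
we have $|I|\leq d/2$. Since $E_d$ has sum zero,
\[ \beta=\pm(p^{w/2}y)^{d/2-|I|}\prod_{e\in I}p^{w/2+e}. \]
The exponents $w/2+e$ are positive integers, so this has the required form.

\emph{Suppose that $d=1$.} Then $t=a_1+\dots+a_r\leq23$, so $n\in\{3,4,5\}$ by
Proposition \ref{prop:orth}. In the notation of Theorem \ref{thm:lifts} we have
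$w(\Delta)=t$, and $\Delta$ and $\Delta'$ lie in $\LL$ by Theorem \ref{thm:CL}. The
pairs are $\{y^{\pm2}\}$ if $n=3$, and $\{(yz)^{\pm1}\}$, $\{(y/z)^{\pm1}\}$ otherwise.
Hence $\pm\beta$ is one of $p^{t/2}y^{\pm1}$ and $p^{t/2}z^{\pm1}$. These are
eigenvalues on $\rho_\Delta$, except that for $n=4$ the numbers $p^{t/2}z^{\pm1}$ are
$p^{a_2}$ times eigenvalues on $\rho_{\Delta'}$.
\end{proof}

\subsection{From eigenvalues to Galois representations}

\begin{lem}\label{lem:connected}
Let $V$ and $R$ be semisimple representations of $G_\Q$ of conductor one, and let $G$ be
the Zariski closure of the image of $G_\Q$ in $\GL(V\oplus R)$. Then $G$ is connected
and reductive. Suppose that for almost all $p$, every eigenvalue of $\Frob_p$ on $V$ is
up to sign an eigenvalue on $R$. Then every character of a maximal torus $T\subset G$
which occurs in $V$ also occurs in $R$.
\end{lem}

\begin{proof}
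The group $G$ is reductive because $V\oplus R$ is semisimple. Any representation of $G$
is a subquotient of a sum of tensor products of $V\oplus R$ and its dual, so it has
conductor one. Apply this to a faithful representation of $G/G^\circ$. A crystalline
representation with finite image is unramified, so $G/G^\circ$ is the Galois group of an
extension of $\Q$ which is unramified at every prime. By Minkowski's theorem it is
trivial.

For $h\in G$, let $\chi_h$ be the characteristic polynomial of $h^2$ on $R$. The
condition that $\chi_h(h^2)$ be nilpotent on $V$ is Zariski closed. It holds for almost
all Frobenius elements, and hence on all of $G$ by Chebotarev's theorem. If $\mu$ occurs
in $V$, then $\prod_{\mu'}(\mu^2-\mu'^2)$ therefore vanishes on $T$, where $\mu'$ runs
over the characters occurring in $R$. Since $T$ is irreducible, $\mu^2=\mu'^2$ for some
$\mu'$. Since its character group is torsion free, $\mu=\mu'$.
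\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Let $V$ be an irreducible constituent of a generalized Hecke eigenspace $H$. Let $p$ be
a sufficiently large prime and $\alpha$ an eigenvalue of $\Frob_p$ on $V$. By purity,
$|\alpha|^2\leq p^{23}$. From \eqref{eq:factor} and Lemma \ref{lem:weight} we get
$\sum_\nu\kappa(\pi_\nu,d_\nu)\leq23$, with every term nonnegative. Proposition
\ref{prop:blocks} then applies to each block and gives
\[ \pm\alpha=p^m\gamma_1\cdots\gamma_u. \]
Here $m\geq0$, and each $\gamma_j$ is a Frobenius eigenvalue on some $\rho_\Delta$ with
$w(\Delta)\in\{11,15,17,19,21,23\}$. Comparing absolute values shows that $u\leq2$. If
$u=2$, both factors come from $\Delta_{11}$, so their product is an eigenvalue on
$\Sym^2\rho_{\Delta_{11}}$. In all cases $\pm\alpha$ is an eigenvalue on
\[ R=\bigoplus_{\Delta\in\LL}\ \bigoplus_{m=0}^{11}\rho_\Delta(-m). \]

By Lemma \ref{lem:connected}, the highest weight $\mu$ of the irreducible
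$G$-representation $V$ occurs in an irreducible summand $W$ of $R$. If $\mu$ is the
highest weight of $W$, then $V\cong W$ and we are done. Otherwise $W$ is not minuscule.
Since $\dim W\leq4$, the derived group of $G$ must then act on $W$ through the
representation $\Sym^2$ or $\Sym^3$ of $\SL_2$.

In the first case $\mu$ is the middle weight of $W$, which pairs to zero with every
coroot. So $V$ is a character of conductor one. A Tate twist of it has Hodge--Tate
weight zero, hence is unramified at every prime, hence is trivial. Thus
$V=\Qlb(-m)$ with $2m=i+|\lambda|\geq0$.

In the second case $W$ is a Tate twist of some $\rho_{\Delta_{w,v}}$. The Hodge--Tate
cocharacter takes values in $G$, so the Hodge--Tate weights of $W$ form an arithmetic
progression. Up to a shift they are $\pm w/2,\pm v/2$, which forces $w=3v$. None of the
seven pairs $(w,v)$ in $\LL$ satisfies this, so the second case does not arise.
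\end{proof}

\section{The boundary strata}\label{sec:strata}

We need one fact about toroidal compactifications \cite[Chapters IV and VI]{FC}, which
is recalled in \cite[\S3]{CPT}. The boundary $\partial=\Xbar_{g,s}\smallsetminus X_{g,s}$
has a finite stratification, defined over $\Q$, by smooth stacks of the form
$[Y/\Gamma]$. Here $\Gamma$ is a finite group, and $Y$ is a torsor under a split torus
over $X_{g',s'}$ for some $g'<g$ and some $s'$.

\begin{prop}\label{prop:strata}
Let $\Xbar_{g,s}$ be nonsingular, and let $V$ be an irreducible constituent of
$H^k(\Xbar_{g,s})$. There are $g_0\leq g$, $\lambda$, and $i,m\geq0$ with
$i+|\lambda|+2m=k$ such that $V(m)$ is a constituent of $H^i_!(A_{g_0},\V_\lambda)$.
\end{prop}

\begin{proof}
We argue by induction on $g$, the case $g=0$ being trivial. Write $X=X_{g,s}$ and
$\Xbar=\Xbar_{g,s}$. The exact sequences
\[ H^k_c(X)\to H^k(\Xbar)\to H^k(\partial),\qquad
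   H^k_\partial(\Xbar)\to H^k(\Xbar)\to H^k(X) \]
show that $V$ occurs in $H^k_!(X)$, in $H^k(\partial)$, or in $H^k_\partial(\Xbar)$. In
the first case we conclude by \eqref{eq:leray}. In the other two, filter $\partial$ by
the dimension of the strata. By the long exact sequences and the Gysin isomorphism, $V$
occurs in $H^k_c(S)$ or in $H^{k-2c}(S)(-c)$, for a stratum $S=[Y/\Gamma]$ of
codimension $c$. The cohomology of $S$ is the $\Gamma$-invariant part of that of $Y$.
So for some $j$ and $b\geq0$ with $j+2b=k$, the representation $V(b)$ occurs in
$H^j_c(Y)$ or in $H^j(Y)$. It is pure of weight $j$.

The torsor $Y$ is given by finitely many line bundles on $X_{g',s'}$. Extend them to a
nonsingular toroidal compactification $\Xbar_{g',s'}$, and let $\overline Y$ be the
fiber product of the associated $\mathbf P^1$-bundles. It is smooth and proper, and
contains $Y$ as an open substack. The kernel of $H^j_c(Y)\to H^j(\overline Y)$ has
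weights less than $j$, and the cokernel of $H^j(\overline Y)\to H^j(Y)$ has weights
greater than $j$. Hence $V(b)$ occurs in $H^j(\overline Y)$. By the projective bundle
formula this is a sum of groups $H^{j-2e}(\Xbar_{g',s'})(-e)$ with $e\geq0$, and the
induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Proposition \ref{prop:strata} we have $i+|\lambda|\leq k\leq23$, so Theorem
\ref{thm:inner} applies to $V(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:singular}]
Refining the cone decomposition resolves any toroidal compactification by a nonsingular
one, and pullback to the resolution is injective on $\gr^W_kH^k$. For the second
statement, apply the decomposition theorem to $\Xbar_{g,|\lambda|}\to A_g^\Sat$. The
perverse filtration and the decomposition by supports are canonical, so they commute
with $G_\Q$. They exhibit $\IH^i(A_g^\Sat,\V_\lambda)$ as a subquotient of
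$H^{i+|\lambda|}(\Xbar_{g,|\lambda|})$.
\end{proof}

\end{document}
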